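\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{context}[theorem]{Context}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\gF}{{\mathfrak F}}
\newcommand{\gb}{{\mathfrak b}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bV}{{\mathbf V}}
\newcommand{\rest}{{\restriction}}
\newcommand{\bairel}{{}^\lambda\lambda}
\newcommand{\non}{{\rm non}}
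\newcommand{\cov}{{\rm cov}}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\lh}{{\rm lh}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\Ord}{{\rm Ord}}
\newcommand{\Eq}{{\rm Eq}}
\newcommand{\Bd}{{\rm Bd}}
\newcommand{\Loc}{{\rm Loc}}
\newcommand{\Cut}{{\rm Cut}}
\newcommand{\vare}{\varepsilon}
\newcommand{\PART}[2]{\bigskip\begin{center}\Large Part #1\\ #2\end{center}
\renewcommand{\thesection}{#1.\arabic{section}}}

\begin{document}

\title{Twenty questions for $\lambda$--reals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 03E35, 03E40; Secondary 03E17, 03E05}

\begin{abstract}
For an inaccessible $\lambda$ we determine all provable inequalities between
the evasion numbers of $\lambda$--reals defined by prediction on a club, and
we prove an Easton-type theorem for all of them at once. The inequalities are
exactly those given by winning strategies in games of length less than
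$\lambda$. The same games give a necessary and sufficient condition for
iterating the associated classes of $\lambda$--complete forcing notions
without collapsing $\lambda^+$. There is no largest iterable class, and a
maximal family of parameters satisfying the condition exists if and only if
$\lambda$ is measurable.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Ros{\l}anowski and Shelah \cite{RS777} pursue two questions about a strongly
inaccessible cardinal $\lambda$. Which property should replace properness in
iterations with uncountable supports? And which of the many cardinal
characteristics of $\bairel$ are really different? We show that for a large
class of forcing notions and characteristics both questions have an exact
answer, and that one game provides it.

Work on the first question has produced sufficient conditions and
counterexamples. For supports of size $<\lambda$ there are the conditions of
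Baumgartner and of Shelah \cite{Sh80} and their refinements
\cite{CDMMS,CDN,Sh1036}. For supports of size $\lambda$ there are those of
\cite{RS655,Ei,RS777,RS1001}, among others. In the opposite direction, Shelah
\cite[Appendix 3.6]{Shf}, \cite{Sh1036} refuted certain uniformization
principles in ZFC. Ros{\l}anowski \cite{Ro18} extracted from this argument an
$\omega$--step iteration of $\lambda$--complete $\lambda^+$--cc forcing
notions which collapses $\lambda^+$.

Work on the second question has separated particular characteristics,
especially localization numbers; see \cite{RS777,BBFM,vdV1,vdV2,BS}.
Ros{\l}anowski \cite{Ro26} argues that the appropriate characteristics are
those defined by relations holding on a club. We consider the following
general form of these. It combines the evasion numbers of Blass and Brendle
\cite{Bl,Br} with the ideals generated by small trees in the last section of
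\cite{RS777}.

\begin{definition}
A {\em pattern} is a sequence $\cA=\langle\cA_\delta:\delta<\lambda\rangle$
such that each $\cA_\delta\subseteq[\lambda]^{<\lambda}$ is closed under
subsets and contains all singletons. An {\em $\cA$--predictor} is a pair
$(h,E)$, where $E\subseteq\lambda$ is a club and $h(t)\in\cA_{\lh(t)}$ for
$t\in{}^{<\lambda}\lambda$. It {\em predicts} $x\in\bairel$ if
$x(\delta)\in h(x\rest\delta)$ for all sufficiently large $\delta\in E$.

We let $\non(\cA)$ be the least size of a subset of $\bairel$ whose members
are not all predicted by one $\cA$--predictor, and $\cov(\cA)$ the least
number of $\cA$--predictors needed to predict every member of $\bairel$.
\end{definition}

The numbers $\non(\cA)$ include $\gb_\lambda$. They also include the usual
bounded unbounding and localization numbers with sufficiently large
parameters, truncated at $\gb_\lambda$ (Proposition \ref{classical}).

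For a family $\gF$ of patterns and a pattern $\cB$ we define a relation
$\gF\vdash\cB$ in \ref{settle}. Informally, it says that for club many
$\delta$ a player can locate an unknown ordinal in a member of $\cB_\delta$,
by asking questions whose answers are only as precise as the families
$\cA_\delta$ for $\cA\in\gF$. Call an extension of $\bV$ {\em mild} if it has
no new sequences of ordinals of length $<\lambda$.

\begin{theorem}\label{main1}
Let $\gF$ be a nonempty family of patterns and let $\cB$ be a pattern.
\begin{enumerate}
\item If $\gF\vdash\cB$, then $\min\{\non(\cA):\cA\in\gF\}\leq\non(\cB)$ in
every mild extension.
\item If $\gF\nvdash\cB$ and $\lambda<\kappa=\cf(\kappa)\leq\mu=\mu^\lambda$,
then some $\lambda$--complete $\lambda^+$--cc forcing notion forces that
$\non(\cA)=\cov(\cA)=\kappa$ for all $\cA\in\gF$, while $\non(\cB)=\lambda^+$
and $\cov(\cB)=2^\lambda=\mu$.
\end{enumerate}
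\end{theorem}

Let $\Eq$ be the pattern of sets with at most one element. The argument of
\cite{Ro18} gives $\non(\Eq)=\lambda^+$. By the next theorem this is the only
further restriction. Call $\kappa>\lambda$ {\em suitable} if it is regular and
$\nu^{<\lambda}<\kappa$ for all $\nu<\kappa$.

\begin{theorem}[GCH]\label{main2}
Let $K$ assign a suitable cardinal to every pattern. There is a mild
cofinality preserving extension in which $\non(\cA)=K(\cA)$ for all patterns
$\cA\in\bV$ if and only if $K(\Eq)=\lambda^+$ and $\min K[\gF]\leq K(\cB)$
whenever $\emptyset\neq\gF\vdash\cB$.
\end{theorem}

To prove these theorems we attach to $\gF$ the classes of {\em $\gF$--cc} and
{\em $\gF$--proper} forcing notions. They are preserved by iterations with
supports of size $<\lambda$ and $\leq\lambda$, respectively. For appropriate
$\gF$ they contain Baumgartner's class, uniformization forcings, and (in the
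proper case) $\lambda^+$--complete forcings and forcings of Sacks and Silver
type.

\begin{theorem}\label{main3}
For a nonempty family $\gF$ of patterns the following are equivalent.
\begin{enumerate}
\item[(a)] $\gF\nvdash\Eq$.
\item[(b)] Every $({<}\lambda)$--support iteration of $\gF$--cc forcing
notions is $\lambda^+$--cc.
\item[(c)] In some mild extension, $\non(\cA)>\lambda^+$ for all $\cA\in\gF$.
\item[(d)] In some mild extension, $\cov(\cA)=\lambda^+<2^\lambda$ for all
$\cA\in\gF$.
\end{enumerate}
If $\diamondsuit_S$ holds for all stationary $S\subseteq\lambda$, they are
also equivalent to
\begin{enumerate}
\item[(e)] Every $\lambda$--support iteration of $\gF$--proper forcing notions
is $\lambda$--proper.
\end{enumerate}
\end{theorem}

It follows that no single generalization of properness covers all iterable
classes. Indeed, there are two characteristics, each consistently larger than
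$\lambda^+$, whose minimum is provably $\lambda^+$ (Corollary \ref{nolargest}).
A maximal family satisfying (a) exists exactly when $\lambda$ is measurable
(Theorem \ref{measurable}).

Several ingredients come from earlier work. Our game is a variant of the cut
and choose games of Ulam and Mycielski (see \cite{HSTW}). The use of isomorphic
models resembles Shelah's properness isomorphism condition
\cite[Ch.~VIII]{Shf}. Amalgamating a fixed number of increasing sequences is
the mechanism of \cite{Sh80,Sh1036}, while allowing fewer than $\lambda$
outcomes at a limit level is that of fuzzy properness \cite{RS777}. The
diamond guided lists in \ref{getproper} are modelled on the candidates of
\cite{RS655,RS777}. The forcing in \ref{Qdef} and the $\omega$--step argument
in \ref{key} are adapted from \cite{Shf,Ro18}. The main new point is that a
failure of the chain condition, or a name for an unwanted predictor, {\em is}
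a winning strategy in the game.

The paper has two parts. Part A introduces the game (Section A.1), proves the
preservation theorem (A.2), and derives the chain condition and properness
(A.3). Part B gives examples of forcing notions (B.4), the ZFC inequalities
(B.5), the proofs of the three theorems (B.6), and applications (B.7).

\medskip
\noindent{\bf Notation}\qquad As in \cite{RS777}, $p\leq q$ means that $q$ is
stronger, and a forcing notion is {\em $\lambda$--complete} if increasing
sequences of length $<\lambda$ have upper bounds. It is {\em $\lambda$--proper}
if for all $N\prec\cH(\chi)$ of size $\lambda$ which are closed under
$({<}\lambda)$--sequences and contain a fixed parameter, every condition in
$N$ has an $N$--generic extension. Here $\chi$ is a large regular cardinal.
A {\em filtration} of a set of size $\leq\lambda$ is an increasing continuous
$\lambda$--sequence of subsets of size $<\lambda$ which exhausts it. Any two
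filtrations of a set agree on a club.

We use two facts about the unbounding number $\gb_\lambda$ of $\bairel$. For
any family of fewer than $\gb_\lambda$ clubs, some club is contained in each of
them modulo a bounded set. Also, $\gb_\lambda$ is the least size of a subset of
$\bairel$ unbounded modulo the nonstationary ideal (Cummings and Shelah
\cite{CS}).

\begin{context}
Throughout, $\lambda$ is strongly inaccessible. All forcing notions are
$\lambda$--complete and have a weakest element.
\end{context}

\PART{A}{Iteration theorems}

\section{The game}

\begin{definition}\label{settle}
\begin{enumerate}
\item A {\em schedule from $\gF$} is a sequence
$\bar\cA=\langle\cA^\xi:\xi<\rho\rangle$ of members of $\gF$.
\item Let $w$ be a set of fewer than $\lambda$ ordinals, $\delta<\lambda$ and
$\theta\leq\lambda$. The game $\Game(\bar\cA,w,\delta,\theta)$ has one round
for each $\xi\in w\cap\rho$, in increasing order. In round $\xi$,
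{\em Questioner} (she) chooses $f_\xi:\theta\to\lambda$, and {\em Responder}
(he) chooses $A_\xi\in\cA^\xi_\delta$. The {\em survivors} are those
$i<\theta$ for which $f_\xi(i)\in A_\xi$ in all rounds played.
\item We write $\gF\vdash\cB$ if there are a schedule $\bar\cA$ from $\gF$ of
length $\rho<\lambda^+$ and a filtration
$\langle w_\delta:\delta<\lambda\rangle$ of $\rho$ with the following
property. For club many $\delta$ and every $\theta<\lambda$, Questioner has a
strategy in $\Game(\bar\cA,w_\delta,\delta,\theta)$ ensuring that the final set
of survivors belongs to $\cB_\delta$.
\item Given $\bar\cA$ and $\cB$, the pair $(\delta,w)$ is {\em hard} if for
some $\theta<\lambda$ she has no such strategy in
$\Game(\bar\cA,w,\delta,\theta)$. The least such $\theta$ is denoted by
$\theta(\delta,w)$; it is at least $2$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem}
\begin{enumerate}
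\item Additional rounds never harm Questioner. If $\gF\vdash\Eq$, then
$\gF\vdash\cB$ for every $\cB$. The relation $\gF\vdash\cB$ persists to mild
extensions, since they contain no new sequences of answers.
\item If $\gF\nvdash\cB$, $\bar\cA$ is any schedule from $\gF$, and
$\langle w_\delta:\delta<\lambda\rangle$ is a filtration of any set of at most
$\lambda$ ordinals, then $(\delta,w_\delta)$ is hard for stationarily many
$\delta$.
\item For $\gF\neq\emptyset$ we may use $\theta=\lambda$ in \ref{settle}(3).
Add a first round in which Questioner plays the identity. After it, the
survivors lie in some $\theta<\lambda$.
\end{enumerate}
\end{remark}

We will use the following patterns. Here $g:\lambda\to\lambda$ takes nonzero
cardinal values and $S\subseteq\lambda$.
\begin{itemize}
\item $\Bd_\delta=[\lambda]^{<\lambda}$.
\item $(\Loc_g)_\delta=[\lambda]^{\leq g(\delta)}$. Thus $\Loc_1=\Eq$.
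\item $(\Cut_g)_\delta$ consists of the sets in $[\lambda]^{<\lambda}$ whose
members all have the same remainder on ordinal division by $g(\delta)$.
\item $\Eq^S$ agrees with $\Eq$ on $S$ and with $\Bd$ off $S$.
\end{itemize}

\section{Threads and their amalgamation}

Below, $c$ is a tuple of parameters which always includes $\lambda$ and the
forcing notion under discussion. Suppose that $c\in M\prec\cH(\chi)$,
$|M|<\lambda$ and $M\cap\lambda=\delta\in\lambda$. Then members of $M$ of size
$<\lambda$ are subsets of $M$. Hence an isomorphism between two such models
which fixes $c$ also fixes $M\cap\cH(\lambda)$ pointwise. A {\em thread of $M$
in $\bbQ$} is an increasing sequence
$\bar s=\langle s_\vare:\vare<\delta\rangle$ in $\bbQ\cap M$ which meets every
open dense subset of $\bbQ$ belonging to $M$.

\begin{definition}\label{aligned}
Let $\kappa>\lambda$ and $2\leq\theta<\lambda$.
\begin{enumerate}
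\item A family $\langle M_i,\bar s^i:i<\theta\rangle$ is {\em $\kappa$--aligned
over $c$}, with {\em level} $\delta$ and {\em root} $u$, if
\begin{enumerate}
\item[(a)] each $M_i$ is as above, $M_i\cap\lambda=\delta$, and $\bar s^i$ is a
thread of $M_i$;
\item[(b)] for $i\neq j$ we have $M_i\cap M_j\cap\Ord=u$, and there is an
isomorphism $M_i\to M_j$ which fixes $c$ and every member of $u$, and sends
each $s^i_\vare$ to $s^j_\vare$;
\item[(c)] $M_i\cap\nu\subseteq u$ for all $\nu\in u\cap\kappa$ and $i<\theta$.
\end{enumerate}
\item A schedule $\bar\cA$ {\em joins} the family if Questioner has a strategy
in $\Game(\bar\cA,u,\delta,\theta)$ ensuring that the threads of the survivors
have a common upper bound.
\item $\bbQ$ is {\em $(\gF,\kappa)$--cc} if there are $c$ and a schedule from
$\gF$ which, for all large $\chi$, joins every family $\kappa$--aligned over
$c$. For $\kappa=\lambda^+$ we say {\em $\gF$--cc}.
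\end{enumerate}
\end{definition}

In the proper version each thread starts above a condition which has been
prepared for the earlier threads.

\begin{definition}\label{proper}
\begin{enumerate}
\item A {\em list} is a sequence of fewer than $\lambda$ increasing sequences
in $\bbQ$, each of length $<\lambda$. A {\em plan} is a function $\Phi$ which
assigns a condition $\Phi(p,L)\geq p$ to each $p\in\bbQ$ and each sequence
$L=\langle L_\vare:\vare<\lambda\rangle$ of lists.
\item An aligned family {\em follows} $\Phi$ if there are $p$ and $L^i$
($i<\theta$) such that $(p,L^i)\in M_i$, the sequence $L^i\rest\delta$ does not
depend on $i$, and
\[L^i_\delta=\langle\bar s^j:j<i\rangle,\qquad s^i_0\geq\Phi(p,L^i).\]
\item $\bbQ$ is {\em $\gF$--proper} if there are $c$, a plan $\Phi$, and a
schedule from $\gF$ which, for all large $\chi$, joins every family that is
$\lambda^+$--aligned over $c$ and follows $\Phi$.
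\end{enumerate}
\end{definition}

Every $\gF$--cc forcing notion is $\gF$--proper, and is $(\gF,\kappa)$--cc for
all $\kappa>\lambda$. We may always add parameters to $c$. The next theorem
needs no assumption on $\gF$.

\begin{theorem}\label{pres}
Let $\bbP=\bbP_\gamma$ be the limit of an iteration
$\langle\bbP_\beta,\dot\bbQ_\beta:\beta<\gamma\rangle$.
\begin{enumerate}
\item If the supports have size $<\lambda$ and each iterand is forced to be
$(\gF,\kappa)$--cc, then $\bbP$ is $(\gF,\kappa)$--cc. Moreover, if
$r\in\bbP_1$ bounds the restrictions to $\bbP_1$ of all threads in the aligned
family, then Questioner can ensure that the threads of the survivors have a
common bound above $r$.
\item If the supports have size $\leq\lambda$ and each iterand is forced to be
$\gF$--proper, then $\bbP$ is $\gF$--proper.
\end{enumerate}
\end{theorem}

\begin{proof}
All the $\bbP_\beta$ are $\lambda$--complete. Let $\bar\cA\in\bV$, of length
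$\rho$, be an enumeration of $\gF$ repeated sufficiently many times. The
schedule witnessing the assumption on $\dot\bbQ_\beta$ embeds in $\bar\cA$ by
an increasing map of indices. Once this map is among the parameters, it sends
members of the root to members of the root. So we may assume that $\bar\cA$
works for all iterands, with parameters $\dot c_\beta$ and, in (2), plans
$\dot\Phi_\beta$. The schedule for $\bbP$ consists of $\gamma$ consecutive
copies of $\bar\cA$. The parameter $c$ records all these objects and the
choices made in the next paragraph.

In case (2) we need a plan. For each $s\in\bbP$ with nonempty support fix a map
$e_s$ from $\lambda$ onto its support. Fix also names for well orderings of the
iterands in which the weakest element comes first. Given $(p,L)$, let
$w_\delta$ be the union of the sets $e_s[\delta]$, where $s$ is $p$ or occurs
in $L\rest\delta$. This is a filtration of the union $U$ of the supports of $p$
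and of all conditions in $L$. For $\beta\in U$ let
$\vare(\beta)=\min\{\vare:\beta\in w_\vare\}$. For $\beta<\gamma$ and a generic
$G\subseteq\bbP_\beta$, define the following in $\bV[G]$.
\begin{itemize}
\item $L^\beta_\vare$ lists, in their original order, the sequences
$\bar s(\beta)^G$ for those $\bar s$ in $L_\vare$ with
$\bar s\rest\beta\subseteq G$. (Restriction and evaluation are termwise.)
\item $p^\beta_0=p(\beta)^G$. The condition $p^\beta_{\vare+1}$ is the first
common bound of $p^\beta_\vare$ and the conditions in $L^\beta_\vare$ if there
is one, and is $p^\beta_\vare$ otherwise. At limits take the first bound.
\end{itemize}
Let $\Phi(p,L)$ be trivial outside $U$, and at $\beta\in U$ let it be a name
for $\Phi_\beta(p^\beta_{\vare(\beta)},L^\beta)$.

Now let $\langle M_i,\bar s^i:i<\theta\rangle$ be an aligned family in $\bbP$
with level $\delta$ and root $u$. In case (2) assume that it follows $\Phi$,
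as witnessed by $p$ and the $L^i$. Call $\beta<\gamma$ {\em active} if
$\beta\in u$ in case (1), and if $\beta\in w_\delta$ in case (2). The set
$w_\delta$ depends only on $p$ and $L^i\rest\delta$, and it is included in each
$M_i$. So active coordinates lie in $u$ in both cases.

\begin{claim}\label{step}
Let $G\subseteq\bbP_\beta$ be generic and
$Y=\{i<\theta:\bar s^i\rest\beta\subseteq G\}$. If $\beta$ is not active or
$|Y|\leq1$, then the sequences $\bar s^i(\beta)^G$, $i\in Y$, have a common
bound. Otherwise $\langle M_i[G],\bar s^i(\beta)^G:i\in Y\rangle$ is aligned
over $c_\beta$, with the same $\kappa$, $\delta$ and $u$, and in case (2) it
follows $\Phi_\beta$.
\end{claim}

\begin{proof}[Proof of the Claim]
For $i\in Y$ the sequence $\bar s^i(\beta)^G$ is increasing, which settles the
case $|Y|\leq1$.

Suppose $\beta$ is not active. In case (1) the supports of the terms of
$\bar s^i$ are included in $M_i$, so at most one thread is nontrivial at
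$\beta$. In case (2) write $U^i$, $L^{i,\beta}$, $p^{i,\beta}_\vare$ for the
objects computed from $(p,L^i)$. For $i\in Y$ we have
\[s^i_0(\beta)^G\geq p^{i,\beta}_{\delta+1}\geq p^{i,\beta}_\delta.\]
Indeed, if $\beta\in U^i$ then $\vare(\beta)>\delta$, and otherwise
$p^{i,\beta}_{\delta+1}$ is the weakest condition. Moreover,
$p^{i,\beta}_\delta$ does not depend on $i$, and $L^{i,\beta}_\delta$ lists the
$\bar s^j(\beta)^G$ for $j\in Y\cap i$. Assume inductively that the
concatenation of these sequences is increasing. It lies above
$p^{i,\beta}_\delta$ and has length $<\lambda$, so $p^{i,\beta}_{\delta+1}$
bounds it. Thus the concatenation over all $i\in Y$ is increasing, and it has a
bound.

Suppose $\beta$ is active. For $i\in Y$, the sequence $\bar s^i\rest\beta$
meets every open dense subset of $\bbP_\beta$ in $M_i$. Hence $M_i[G]$ is an
elementary submodel of $\cH(\chi)^{\bV[G]}$ with the same ordinals as $M_i$,
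and a statement about names from $M_i$ holds in it exactly when some
$s^i_\vare\rest\beta$ forces it. So an isomorphism $\pi:M_i\to M_j$ as in
\ref{aligned}(1b) induces an isomorphism $\dot a^G\mapsto\pi(\dot a)^G$ with
the required properties. If $\dot D\in M_i$ names an open dense subset of
$\dot\bbQ_\beta$, then $\bar s^i$ meets
$\{s:s\rest\beta\Vdash s(\beta)\in\dot D\}$. Thus $\bar s^i(\beta)^G$ is a
thread of $M_i[G]$. In case (2) we have $\vare(\beta)<\delta$, so
$p^{i,\beta}_{\vare(\beta)}$ does not depend on $i$. This condition and the
sequences $L^{i,\beta}$ witness \ref{proper}(2).
\end{proof}

During the game Questioner builds conditions $r_\beta\in\bbP_\beta$ for
$\beta\leq\gamma$. They will satisfy $r_{\beta'}\rest\beta\geq r_\beta$ for
$\beta<\beta'$, with equality if $[\beta,\beta')$ contains no active
coordinate. Also, $r_\beta$ will bound $\bar s^i\rest\beta$ for each $i$ which
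has survived the rounds below $\rho\cdot\beta$. So $r_\beta$ forces that these
survivors belong to $Y$.

If $\beta$ is not active, or at most one survivor is left, she appends to
$r_\beta$ a name for a bound given by \ref{step}. She uses the trivial name if
$\beta$ is in the support of no thread. Any rounds in the $\beta$th copy of
$\bar\cA$ are played arbitrarily.

Otherwise she fixes a name $\dot\sigma$ for a strategy joining the family in
\ref{step}. For $\xi\in u\cap\rho$ we have $\rho\cdot\beta+\xi\in u$. In that
round she strengthens her current condition in $\bbP_\beta$ so that it decides
$Y$ and the next move of $\dot\sigma$. She plays that move, extended
arbitrarily to $\theta$. This is possible by $\lambda$--completeness, which
also takes care of limit rounds. After these rounds she has $r'\geq r_\beta$
forcing that the play followed $\dot\sigma$. So there is a name $\dot q$ which
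$r'$ forces to bound $\bar s^i(\beta)$ for all remaining survivors $i$. She
puts $r_{\beta+1}=r'{}^\frown\langle\dot q\rangle$.

At a limit $\beta$, if the active coordinates are bounded below $\beta$, she
takes the union of a tail of the earlier conditions. Otherwise she takes a
bound in $\bbP_\beta$ of the $r_{\beta'}$ with $\beta'<\beta$ active; there are
fewer than $\lambda$ of them. The union of the supports of the threads has the
permitted size, and further support is added fewer than $\lambda$ times. So
each $r_\beta$ is a condition, and $r_\gamma$ is the required bound. For the
last assertion of (1), start the construction with $r_1=r$.
\end{proof}

\section{Getting the chain condition and properness}

Let $\kappa$ be suitable; note that $\lambda^+$ is suitable. Let $\cN_\kappa$
be the set of $N\prec\cH(\chi)$ such that $c\in N$, $|N|<\kappa$,
$N\cap\kappa\in\kappa$ and ${}^{<\lambda}N\subseteq N$. This set is stationary,
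and its members include $\cH(\lambda)$.

A {\em tower above $q\in\bbQ$} consists of an increasing continuous chain
$\langle M_\delta:\delta<\lambda\rangle$ of elementary submodels of $\cH(\chi)$
of size $<\lambda$, and an increasing sequence
$\langle s_\delta:\delta<\lambda\rangle$ of conditions. We require that
$s_0=q$, that $c,q\in M_0$, that $s_\delta\in M_{\delta+1}$, and that
$s_{\delta+1}$ lies in all open dense sets from $M_\delta$. Towers exist with
any prescribed object in $M_0$. For club many $\delta$, the sequence
$\langle s_\vare:\vare<\delta\rangle$ is a thread of $M_\delta$.

If $\bar s$ is a thread of $M$ and $a\in M$, the {\em shape of $(M,\bar s,a)$
over $N$} is the isomorphism type of
\[(M,\in,a,s_\vare,b)_{\vare\in M\cap\lambda,\ b\in M\cap N}.\]
We represent it by the transitive collapse of this structure. Then it belongs
to $N$ whenever $N\in\cN_\kappa$, and it determines $M\cap N$ and
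$M\cap\lambda$.

\begin{lemma}\label{copies}
Let $\gF\nvdash\cB$, let $\bar\cA$ be a schedule from $\gF$, and let $\kappa$
be suitable. Suppose that $q_N\in\bbQ$ and $a_N\in\cH(\chi)\setminus N$ are
given for $N\in\cN_\kappa$. Then there are models $N_i\in\cN_\kappa$ and a
$\kappa$--aligned family $\langle M_i,\bar s^i:i<\theta\rangle$, with level
$\delta$ and root $u$, such that
\begin{enumerate}
\item $(\delta,u)$ is hard and $\theta=\theta(\delta,u)$;
\item $s^i_0=q_{N_i}$, and the objects $a_{N_i}\in M_i$ are pairwise distinct
and correspond to each other under the isomorphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $N$ take a tower above $q_N$ whose first model contains $a_N$. The
intersections of its models with $N\cap\Ord$ form a filtration. By
\ref{rem}(2), the tower provides a model $M_N$ with a thread $\bar s^N$ such
that $(M_N\cap\lambda,M_N\cap N\cap\Ord)$ is hard. By pressing down, the shape
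of $(M_N,\bar s^N,a_N)$ over $N$ is constant on a stationary set. This fixes
$\delta$ and $u$.

Choose $N_i$ from that set, for $i<\theta(\delta,u)$, so that $M_{N_j}\in N_i$
for $j<i$. Put $M_i=M_{N_i}$ and $\bar s^i=\bar s^{N_i}$. For $j<i$ we have
$M_i\cap M_j\subseteq M_i\cap N_i=M_j\cap N_j$, which gives \ref{aligned}(1b).
If $\nu\in u\cap\kappa$, then $\nu\subseteq N_i$, which gives
\ref{aligned}(1c). Finally, $a_{N_j}\in N_i$ while $a_{N_i}\notin N_i$.
\end{proof}

\begin{theorem}\label{getproper}
Assume $\gF\nvdash\Eq$.
\begin{enumerate}
\item Every $\gF$--cc forcing notion is $\lambda^+$--cc.
\item If $\diamondsuit_S$ holds for all stationary $S\subseteq\lambda$, then
every $\gF$--proper forcing notion is $\lambda$--proper.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix the witnesses $\bar\cA$, $c$ and, in (2), $\Phi$. Hardness refers to
$\bar\cA$ and $\Eq$.

(1) If $A$ is an antichain of size $\lambda^+$, apply \ref{copies} with
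$\kappa=\lambda^+$ and $a_N=q_N\in A\setminus N$. A strategy joining the
resulting family leaves at most one survivor. This contradicts the choice of
$\theta$.

(2) Let $\cS$ be the set of $N\in\cN_{\lambda^+}$ containing a condition with
no $N$--generic extension. It suffices to show that $\cS$ is nonstationary; a
function witnessing this then serves as the parameter for a larger $\chi$.
Suppose that $\cS$ is stationary.

By $\in$--recursion we attach to every $N\in\cS$ a {\em record}
$(N,M,\bar s,L,\tau,\ell)$. Its {\em type} $\tau$ will include a shape
determining a hard pair $(\delta,u)$, and we write
$\theta(\tau)=\theta(\delta,u)$. A {\em $\tau$--chain} is a sequence of length
at most $\theta(\tau)$ of records of type $\tau$, in which the last component
of each record is the sequence of the records preceding it.

Let $N\in\cS$. The records which belong to $N$ have already been defined.
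Choose $p\in N$ with no $N$--generic extension, and a bijection
$n:\lambda\to N$. By \ref{rem}(2), the set $S$ of those $\delta$ for which
$(\delta,n[\delta]\cap\Ord)$ is hard is stationary. Consider any $D\in N$ and
any tower with $n,D\in M_0$. The structure
$(\bigcup_\delta M_\delta,\in,D,\vare\mapsto s_\vare,n)$ has an isomorphic copy
coded by some $X\subseteq\lambda$. For club many $\delta$ we have
$M_\delta\cap N=n[\delta]$, and the shape over $N$ of
$(M_\delta,\langle s_\vare:\vare<\delta\rangle,D)$ can be read from
$X\cap\delta$ and $n$. So $\diamondsuit_S$ yields a sequence
$\langle\sigma_\delta:\delta\in S\rangle$ such that, for every such $D$ and
tower, $\sigma_\delta$ is this shape for stationarily many $\delta\in S$.

Define $L$ by recursion on $\delta$. Suppose that $\delta\in S$ and that
$\sigma_\delta$ is the shape of a triple whose model meets $\lambda$ in
$\delta$ and $N$ in $n[\delta]$. Put
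$\tau_\delta=(\sigma_\delta,p,L\rest\delta)$, and let $\ell_\delta$ be maximal
under end extension among the $\tau_\delta$--chains with all terms in $N$. In
all other cases let $\ell_\delta$ be empty. Let $L_\delta$ list the threads of
the records in $\ell_\delta$. By the closure of $N$, both $\ell_\delta$ and
$L\rest\delta$ belong to $N$.

Since $\Phi(p,L)$ is not $N$--generic, there are an open dense set $D\in N$ and
a condition $q\geq\Phi(p,L)$ in $D$ which is incompatible with every member of
$D\cap N$. Take a tower above $q$ with $n,D,p,L\in M_0$, and $\delta\in S$ at
which its shape is guessed correctly. The record of $N$ is
\[(N,M_\delta,\langle s_\vare:\vare<\delta\rangle,L,\tau_\delta,\ell_\delta).\]

By pressing down, the last two components have a constant value $(\tau,\ell)$
on a stationary subset of $\cS$. Take $N,N'$ in this subset such that $N'$
contains the record of $N$. If $\ell$ were shorter than $\theta(\tau)$,
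appending that record to it would contradict the maximality of $\ell$ in $N'$.
So $\ell$ consists of records $(N_i,M_i,\bar s^i,L^i,\tau,\ell\rest i)$ for
$i<\theta(\tau)$.

For $j<i$ the $j$th record belongs to $N_i$. As in \ref{copies}, the family
$\langle M_i,\bar s^i:i<\theta(\tau)\rangle$ is therefore $\lambda^+$--aligned,
and it follows $\Phi$ by construction. The set $D$ is determined by the shape.
For $j<i$ we have $s^j_0\in D\cap N_i$, so $s^j_0$ and $s^i_0$ are
incompatible. A joining strategy thus leaves at most one survivor, contrary to
the definition of $\theta(\tau)$.
\end{proof}

\PART{B}{Forcing notions and cardinal characteristics}

\section{Examples of forcing notions}

\begin{definition}\label{Qdef}
Let $\cA$ be a pattern and $F\subseteq\bairel$. Apart from a weakest element,
the conditions of $\bbQ(\cA,F)$ are triples $p=(e^p,h^p,v^p)$ such that
\begin{itemize}
\item $e^p\subseteq\lambda$ is closed, with a largest element $\gamma^p$;
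\item $h^p$ is a partial function of size $<\lambda$ on
${}^{\leq\gamma^p}\lambda$, with $h^p(t)\in\cA_{\lh(t)}$;
\item $v^p\in[F]^{<\lambda}$, and the members of $v^p$ have distinct
restrictions to $\gamma^p$.
\end{itemize}
We put $p\leq q$ if $e^q$ end-extends $e^p$,
$h^q\rest{}^{\leq\gamma^p}\lambda=h^p$, $v^p\subseteq v^q$, and
$x(\delta)\in h^q(x\rest\delta)$ for all $x\in v^p$ and
$\delta\in e^q\setminus e^p$.
\end{definition}

\begin{proposition}\label{Qprop}
$\bbQ(\cA,F)$ is $\lambda$--complete and adds an $\cA$--predictor which
predicts all members of $F$. It is $\{\cA\}$--cc. If $|F|<\kappa$, it is
$(\emptyset,\kappa)$--cc.
\end{proposition}

\begin{proof}
To bound an increasing sequence, take the coordinatewise union. If the
supremum $\gamma$ of the heights is not attained, add $\gamma$ to $e$ and put
$h(x\rest\gamma)=\{x(\gamma)\}$ for $x\in v$. In the same way we may add to a
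condition any member of $F$, together with a new, arbitrarily large, top
level. So the generic filter gives a predictor as required, with value
$\emptyset$ at the nodes where no value was assigned.

Consider an aligned family at level $\delta$, with $F$ among the parameters.
The first two components of $s^i_\vare$ lie in $\cH(\lambda)$, so they do not
depend on $i$. Let $e$ and $h$ be their unions over $\vare<\delta$; then $e$ is
cofinal in $\delta$. The union of the third components is $v_i=F\cap M_i$.
Restriction to $\delta$ is injective on $v_i$, and its image $T$ does not
depend on $i$. Also $|T|\leq|\delta|$, since each third component has size
$<\delta$. For $t\in T$ let $x^i_t$ be the member of $v_i$ extending $t$.

Use the constant schedule of length $\lambda$, which gives $\delta$ rounds. For
each $t\in T$, Questioner plays $i\mapsto x^i_t(\delta)$ and receives an answer
$A_t$. Let $v$ be the union of the $v_i$ over the survivors, and choose
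$\gamma>\delta$ below which the members of $v$ are distinct. Extend $h$ by
$t\mapsto A_t$ for $t\in T$, and by $x\rest\gamma\mapsto\{x(\gamma)\}$ for
$x\in v$. Together with $e\cup\{\delta,\gamma\}$ and $v$, this bounds the
threads of the survivors.

If $|F|<\kappa$, put an enumeration of $F$ among the parameters. By
\ref{aligned}(1c) all the $v_i$ are equal. So we may take
$A_t=\{x^0_t(\delta)\}$ without asking anything.
\end{proof}

Let $\bbC_\mu$ consist of the partial functions from $\mu\times\lambda$ to
$\lambda$ of size $<\lambda$. It adds distinct functions $c_\alpha\in\bairel$
for $\alpha<\mu$. In an aligned family, the union of the $i$th thread is a
function on $(M_i\cap\mu)\times\delta$, and these functions agree on the root.
So $\bbC_\mu$ is $\emptyset$--cc.

The next proposition shows the scope of the classes. It is not needed for the
main theorems. The trees in (4) are those of the forcing
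$\bbQ^{\rm tree}_D(K_0,\Sigma_0)$ of \cite{RS777}, and (3) is its non-tree
counterpart. We do not claim that every fuzzy proper forcing notion belongs to
one of our iterable classes.

\begin{proposition}
Let $D$ be a normal filter on $\lambda$, and let $g(\alpha)\in[2,\lambda)$ be
cardinals.
\begin{enumerate}
\item If $\bbQ$ is a union of $\lambda$ sets of pairwise compatible conditions
and compatible pairs have least upper bounds, then $\bbQ$ is $\{\Loc_2\}$--cc.
\item Every $\lambda^+$--complete forcing notion is $\emptyset$--proper.
\item The partial functions $f$ on $\lambda$ with $f(\alpha)<g(\alpha)$ and
$\lambda\setminus\Dom(f)\in D$, ordered by inclusion, form a
$\{\Cut_g\}$--proper forcing notion.
\item So do the following trees
$T\subseteq\bigcup_{\alpha<\lambda}\prod_{\beta<\alpha}g(\beta)$, ordered by
reverse inclusion: $T$ is nonempty and closed under unions of chains of length
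$<\lambda$, each node has one or all possible successors, and the levels at
which every node has all successors form a set in $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Questioner plays the identity, leaving at most two survivors $i,j$. By the
isomorphism, $s^i_\vare$ and $s^j_\vare$ belong to a common piece. Their least
upper bounds form an increasing sequence.

In the other cases the plan builds an increasing sequence
$\langle r_\vare:\vare\leq\lambda\rangle$ with $r_0=p$, where $r_\vare$ depends
only on $p$ and $L\rest\vare$, and returns $r_\lambda$. So in a family at level
$\delta$ following the plan, all threads lie above the same $r_\delta$.

(2) Let $r_{\vare+1}$ bound $r_\vare$ and the conditions in $L_\vare$ whenever
possible. As in \ref{step}, the concatenation of the threads is increasing.

(3) Obtain $r_{\vare+1}$ by adding to $r_\vare$ the restrictions to
$(\vare,\lambda)$ of all conditions in $L_\vare$, provided the result is a
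function. Take unions at limits. By normality, $r_\lambda$ is a condition. Let
$f_i$ be the union of the $i$th thread. The $f_i$ agree below $\delta$ by the
isomorphisms, and by induction on $i$ their restrictions to $(\delta,\lambda)$
increase with $i$. Questioner plays $i\mapsto f_i(\delta)$, with value $0$
where this is undefined. The union of the surviving $f_i$ is a condition.

(4) Identify each sequence in a list with the intersection of its terms. For
each $\nu\in r_\vare$ of length $\vare+1$, consider the parts above $\nu$ of
$r_\vare$ and of those trees in $L_\vare$ which contain $\nu$. If these parts
are linearly ordered by inclusion, replace the part of $r_\vare$ above $\nu$ by
their intersection. This defines $r_{\vare+1}$. Take intersections at limits;
again $r_\lambda$ is a condition by normality. The intersection $T_i$ of the
$i$th thread has exactly one node $\eta$ of length $\delta$, the same for all
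$i$. For each $a<g(\delta)$, induction on $i$ shows that the trees $T_i$
containing $\eta^\frown\langle a\rangle$ decrease above that node. Questioner
plays $i\mapsto a_i$, where $\eta^\frown\langle a_i\rangle\in T_i$. The
survivors have the same $a_i$, so their trees contain a common condition.
\end{proof}

\section{Inequalities in ZFC}

\begin{proposition}\label{basic}
For every pattern, $\lambda^+\leq\non(\cA)\leq\gb_\lambda\leq\cov(\cA)$.
\end{proposition}

\begin{proof}
Given $\langle x_\vare:\vare<\lambda\rangle$, let $h(t)=\{x_\vare(\lh(t))\}$
for the least $\vare$ with $t\subseteq x_\vare$, if there is one. Then
$(h,\lambda)$ predicts every $x_\vare$. For any predictor $(h,E)$, the function
$\delta\mapsto\sup\bigcup\{h(t):t\in{}^\delta\delta\}$ takes values below
$\lambda$ and bounds each predicted $x$ on a club. This gives the other two
inequalities.
\end{proof}

For the rest of this section suppose that $\emptyset\neq\gF\vdash\cB$. Using
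\ref{rem}(3), fix a schedule $\bar\cA$ of length $\rho<\lambda^+$, a filtration
$\langle w_\delta:\delta<\lambda\rangle$ of $\rho$, and a club $E$ of limit
ordinals. For $\delta\in E$ fix a strategy $\sigma_\delta$ in
$\Game(\bar\cA,w_\delta,\delta,\lambda)$ which keeps the final set of survivors
in $\cB_\delta$.

Let $x\in\bairel$, and let $h_\xi$ ($\xi<\rho$) be functions with
$h_\xi(t)\in\cA^\xi_{\lh(t)}$. We define the {\em derived sequences}
$x_\xi\in\bairel$ by recursion on $\xi$. If $\delta\in E$ and
$\xi\in w_\delta$, put $x_\xi(\delta)=f(x(\delta))$, where $f$ is the move of
$\sigma_\delta$ in round $\xi$ after the answers
\[\langle h_\zeta(x_\zeta\rest\delta):\zeta\in w_\delta\cap\xi\rangle.\]
Otherwise put $x_\xi(\delta)=0$. The sequence $x_\xi$ depends only on $x$ and
$\langle h_\zeta:\zeta<\xi\rangle$, so we may choose $h_\xi$ after seeing
$x_\xi$. By definition,
\begin{enumerate}
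\item[$(*)$] if $\delta\in E$ and $x_\xi(\delta)\in h_\xi(x_\xi\rest\delta)$
for all $\xi\in w_\delta$, then $x(\delta)$ survives the play according to
$\sigma_\delta$ with answers
$\langle h_\xi(x_\xi\rest\delta):\xi\in w_\delta\rangle$.
\end{enumerate}

\begin{theorem}\label{sound}
$\min\{\non(\cA):\cA\in\gF\}\leq\non(\cB)$.
\end{theorem}

\begin{proof}
Let $F\subseteq\bairel$ be smaller than this minimum. By recursion choose an
$\cA^\xi$--predictor $(h_\xi,E_\xi)$ which predicts $x_\xi$ for all $x\in F$.
Induction on $\xi$ shows that $x_\xi\rest\delta$ depends only on
$x\rest\delta$. So for $\delta\in E$ the play in $(*)$ depends only on
$t=x\rest\delta$. Let $h(t)\in\cB_\delta$ be its set of survivors, and let
$h(t)=\emptyset$ if $\lh(t)\notin E$. For each $x\in F$, a diagonal
intersection gives a club of $\delta$ satisfying the hypothesis of $(*)$. Since
$|F|<\gb_\lambda$, some club $C$ is almost contained in all these clubs. Then
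$(h,C)$ predicts every member of $F$.
\end{proof}

Now suppose that $\cB=\Eq$. Fix a coding of the members of $\cH(\lambda)$ by
ordinals below $\lambda$. Let $H$ be a $\lambda$--sequence of functions on
${}^{<\lambda}\lambda$. A {\em run for $\eta\in{}^\lambda2$ over $H$} consists
of functions $y^n:\lambda\to\cH(\lambda)$, clubs $E^n$, and auxiliary objects
as follows. We start with $y^0=\eta$ and $E^0=E$. At stage $n<\omega$:
\begin{itemize}
\item $x^n(\delta)$ is the code of $y^n\rest\min(E^n\setminus(\delta+1))$.
\item For $\xi<\rho$ we choose $\iota^n(\xi)<\lambda$ and a club $C^n_\xi$. The
function $h^n_\xi=H(\iota^n(\xi))$ must satisfy
$h^n_\xi(t)\in\cA^\xi_{\lh(t)}$ for all $t$. The sequence $x^n_\xi$, derived
from $x^n$ and $\langle h^n_\zeta:\zeta<\xi\rangle$, must satisfy
$x^n_\xi(\delta)\in h^n_\xi(x^n_\xi\rest\delta)$ for all $\delta\in C^n_\xi$.
\item $E^{n+1}=\{\delta\in E^n:(\forall\xi\in w_\delta)(\delta\in C^n_\xi)\}$.
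\item $y^{n+1}(\alpha)$ consists of $y^n(\alpha)$ and the list of the pairs
$(\iota^n(\xi),x^n_\xi\rest\alpha)$ for $\xi\in w_\alpha$, in increasing order
of $\xi$.
\end{itemize}
We also allow a different sequence $H^n$ at each stage, and then speak of a run
over $\langle H^n:n<\omega\rangle$.

\begin{lemma}\label{key}
For a fixed $\langle H^n:n<\omega\rangle$, at most $\lambda$ many $\eta$ have a
run over it.
\end{lemma}

\begin{proof}
Put $E^\omega=\bigcap_nE^n$ and $\delta_0=\min(E^\omega)$. There are only
$\lambda$ possible values of
$(\delta_0,\langle y^n\rest\delta_0:n<\omega\rangle)$. Take two runs with the
same value, and mark the objects of the second by a hat. We show by induction
on $\delta\in E^\omega$ that $\delta\in\hat E^\omega$ and
$y^n\rest\delta=\hat y^n\rest\delta$ for all $n$. This gives $\eta=\hat\eta$.

Limit steps follow by continuity. Suppose the assertion holds at $\delta$, and
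fix $n$. From $y^{n+1}\rest\delta$ we read $\iota^n(\xi)$ and
$x^n_\xi\rest\delta$ for all $\xi\in w_\delta$. So both runs give the same play
in $(*)$. Since $\delta\in E^{n+1}\cap\hat E^{n+1}$, both $x^n(\delta)$ and
$\hat x^n(\delta)$ survive it, and hence they are equal. Thus $E^n$ and
$\hat E^n$ have the same next point $\gamma_n$ after $\delta$, and
$y^n\rest\gamma_n=\hat y^n\rest\gamma_n$. The ordinal $\gamma=\sup_n\gamma_n$
is the next point of both $E^\omega$ and $\hat E^\omega$. For $m\geq n$,
$y^m\rest\gamma_m$ determines $y^n\rest\gamma_m$. So
$y^n\rest\gamma=\hat y^n\rest\gamma$.
\end{proof}

\begin{corollary}\label{bad}
Assume $\gF\vdash\Eq$.
\begin{enumerate}
\item $\non(\cA)=\lambda^+$ for some $\cA\in\gF$. In particular,
$\non(\Eq)=\lambda^+$.
\item If $\cov(\cA)=\lambda^+$ for all $\cA\in\gF$, then $2^\lambda=\lambda^+$.
\item With either kind of support, some iteration of length $<\lambda^+$ of
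forcing notions $\bbQ(\cA,\bairel)$, $\cA\in\gF$, collapses $2^\lambda$ to
$\lambda$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Otherwise build runs for $\lambda^+$ many $\eta$ simultaneously. At each
step $(n,\xi)$ choose one predictor for all the sequences $x^n_\xi$, and let
$H^n$ enumerate the functions chosen at stage $n$. This contradicts \ref{key}.

(2) Let $\langle h_\alpha:\alpha<\lambda^+\rangle$ list the first coordinates
of predictors witnessing $\cov(\cA^\xi)=\lambda^+$, for all $\xi<\rho$. For
$0<\alpha<\lambda^+$ fix a $\lambda$--enumeration $H_\alpha$ of
$\{h_\beta:\beta<\alpha\}$. Every $\eta$ has a run over some
$\langle H_{\alpha_n}:n<\omega\rangle$. There are
$(\lambda^+)^{\aleph_0}=\lambda^+$ such sequences, so \ref{key} applies.

(3) At step $\rho\cdot n+\xi$ force with $\bbQ(\cA^\xi,\bairel)$, as computed
in the current model. Let $H^n$ enumerate the generic functions of the $n$th
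block, using an enumeration of $\rho$ from $\bV$. For $\eta\in\bV$, the
sequence $x^n_\xi$ is computed from earlier generics, so it is predicted at
step $\rho\cdot n+\xi$. Take for $C^n_\xi$ the longest tail of the generic club
on which the prediction is correct. Thus every $\eta\in({}^\lambda2)^{\bV}$ has
a run over $\langle H^n:n<\omega\rangle$. Apply \ref{key} in the final model,
which is a mild extension.
\end{proof}

\section{Proofs of the main theorems}

The next lemma turns a predictor for many Cohen functions into a strategy.

\begin{lemma}\label{luzin}
Let $\gF\nvdash\cB$ and let $\kappa$ be suitable. Let $\bbP$ be a
$({<}\lambda)$--support iteration of $(\gF,\kappa)$--cc forcing notions which
starts with $\bbC_\mu$. Then in $\bV^{\bbP}$, for every $\cB$--predictor, the
set of $\alpha<\mu$ such that it predicts $c_\alpha$ is covered by a ground
model set of size $<\kappa$.
\end{lemma}

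\begin{proof}
Suppose $p$ forces that $(\dot h,\dot E)$ is a counterexample. Take the
schedule and the parameters given by \ref{pres}(1), and add $\dot h$ and
$\dot E$ to the parameters. For $N\in\cN_\kappa$ choose $q_N\geq p$ and
$a_N\in\mu\setminus N$ such that, for some $\vare<\lambda$,
\[q_N\Vdash(\forall\delta\in\dot E\setminus\vare)
\big(\dot c_{a_N}(\delta)\in\dot h(\dot c_{a_N}\rest\delta)\big).\]
Apply \ref{copies}, and write $\alpha_i=a_{N_i}$. By elementarity, the least
such $\vare$ for $N_i$ is below the level $\delta$ of the family. Each thread
decides cofinally many points of $\dot E\cap\delta$, so any bound of it forces
$\delta\in\dot E$. The $i$th thread also decides $\dot c_{\alpha_i}\rest\delta$,
and by the isomorphisms the value $t$ does not depend on $i$.

The union of the first coordinates of all threads is a condition in $\bbC_\mu$
with domain included in $\mu\times\delta$. Since the $\alpha_i$ are distinct,
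we may extend it to a condition $r$ with
\[r(\alpha_i,\delta)=i\qquad\text{for all }i<\theta.\]
Let Questioner follow the strategy given by the last assertion of
\ref{pres}(1). Suppose a play ends with a nonempty set $Z$ of survivors. A
condition above $r$ and their threads forces $Z\subseteq\dot h(t)$. Hence
$Z\in\cB_\delta$. So this strategy always keeps the final set of survivors in
$\cB_\delta$, which contradicts $\theta=\theta(\delta,u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Part (1) is \ref{sound}, applied in the extension with the help of
\ref{rem}(1).

For (2), note that $|\gF|\leq2^\lambda\leq\mu$. Take a
$({<}\lambda)$--support iteration of length $\mu\cdot\kappa$ (ordinal product).
It starts with $\bbC_\mu$ and continues with the forcing notions
$\bbQ(\cA,\bairel)$, each $\cA\in\gF$ being used cofinally often. Since
$\gF\nvdash\Eq$, the iteration is $\lambda^+$--cc by \ref{Qprop}, \ref{pres}
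and \ref{getproper}. The usual count of names gives $2^\lambda=\mu$.

Every set of fewer than $\kappa$ members of $\bairel$ is included in an
intermediate model. So $\non(\cA)\geq\kappa$ for $\cA\in\gF$, and $\kappa$ many
generic $\cA$--predictors from cofinally many steps witness
$\cov(\cA)\leq\kappa$. By \ref{basic} both numbers equal $\kappa$. By
\ref{luzin}, applied with $\lambda^+$, a $\cB$--predictor predicts at most
$\lambda$ of the $c_\alpha$. Hence $\non(\cB)=\lambda^+$ and $\cov(\cB)=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The conditions are necessary by \ref{main1}(1) and \ref{bad}(1). Assume that
they hold. Every family satisfies $\gF\vdash\Bd$, so $\mu=K(\Bd)$ is the
largest value of $K$. If $\mu=\lambda^+$, then $\bV$ itself is as required. So
let $\mu>\lambda^+$.

Take a $({<}\lambda)$--support iteration of length $\mu$ which starts with
$\bbC_\mu$. Its other iterands have the form $\bbQ(\cA,\dot F)$, where
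$\cA\in\bV$ and $\dot F$ is forced to be enumerated by some fixed
$\nu<K(\cA)$. For $\kappa>\lambda$ put $\gF_\kappa=\{\cA:K(\cA)>\kappa\}$. By
\ref{Qprop}, every iterand is $(\gF_\kappa,\kappa)$--cc, since either
$\cA\in\gF_\kappa$ or $\nu<\kappa$. If $K(\cB)=\kappa<\mu$, then $\gF_\kappa$
is nonempty, and so $\gF_\kappa\nvdash\cB$.

For $\cB=\Eq$ this shows that any such iteration is $\lambda^+$--cc. It
therefore preserves cofinalities and forces $2^\lambda=\mu$. As
$\mu^{<\mu}=\mu$, bookkeeping ensures that for each $\cA\in\bV$, every subset
of $\bairel$ of size $<K(\cA)$ in the final model is treated at some step. So
$\non(\cA)\geq K(\cA)$. If $K(\cB)=\kappa<\mu$, then
$\{c_\alpha:\alpha<\kappa\}$ witnesses $\non(\cB)\leq\kappa$ by \ref{luzin}. If
$K(\cB)=\mu$, then $\non(\cB)\leq2^\lambda=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Assume (a). Then \ref{pres} and \ref{getproper} give (b) and, under the diamond
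assumption, (e). Clauses (c) and (d) follow from \ref{main1}(2) with $\cB=\Eq$,
taking $\kappa>\lambda^+$ and $\kappa=\lambda^+<\mu$, respectively. If (a)
fails, then (b) and (e) fail by \ref{bad}(3) and \ref{Qprop}. Clauses (c) and
(d) fail by \ref{bad}(1,2), applied in the extension.
\end{proof}

\section{More examples and applications}

In concrete cases the relation $\vdash$ is easy to compute. Below, $g,g',k,k'$
are functions from $\lambda$ to the nonzero cardinals below $\lambda$, and
$g\geq2$.

\begin{proposition}\label{compute}
\begin{enumerate}
\item $\{\Loc_k\}\vdash\Loc_{k'}$ iff $k(\delta)\leq k'(\delta)$ on a club.
\item $\{\Cut_g\}\vdash\Cut_{g'}$ iff $g'(\delta)\leq g(\delta)^{|\delta|}$ on
a club.
\item $\{\Cut_g,\Loc_k\}\vdash\Eq$ iff $k(\delta)\leq g(\delta)^{|\delta|}$ on
a club.
\end{enumerate}
\end{proposition}

\begin{proof}
One $\Loc_k$ round with the identity leaves at most $k(\delta)$ survivors. With
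$\delta$ many $\Cut_g$ rounds, Questioner can make any given function into
${}^\delta g(\delta)$ constant on the survivors. This proves the implications
from right to left.

Conversely, if $\theta\leq k(\delta)$, Responder can answer a $\Loc_k$ question
$f$ by its whole range. Taking $\theta=k(\delta)$ gives (1). Next,
$|w_\delta|\leq|\delta|$ on a club. Fix an infinite such $\delta$, a cardinal
$\theta\in(g(\delta)^{|\delta|},\lambda)$, and a strategy of Questioner. For
$i<\theta$ consider the play in which Responder answers each $\Cut_g$ question
$f$ by the set of its values having the same remainder as $f(i)$. Then $i$
survives, and the play is determined by the sequence of remainders. So two
distinct $i$ survive the same play. Taking $\theta=g'(\delta)$ gives (2).
Taking $\theta=k(\delta)$ and combining the two kinds of answers gives (3).
\end{proof}

\begin{corollary}\label{nolargest}
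\begin{enumerate}
\item Each of $\non(\Cut_2)$ and $\non(\Loc_2)$ can be arbitrarily large, but
their minimum is always $\lambda^+$.
\item Each of $\cov(\Cut_2)$ and $\cov(\Loc_2)$ can be $\lambda^+$ with
$2^\lambda$ arbitrarily large. If both are $\lambda^+$, then
$2^\lambda=\lambda^+$.
\item The $\{\Cut_2\}$--cc and the $\{\Loc_2\}$--cc forcing notions form two
classes, each closed under $({<}\lambda)$--support iterations and consisting of
$\lambda^+$--cc forcing notions. An iteration which uses both classes can
collapse $\lambda^+$, with either kind of support.
\end{enumerate}
\end{corollary}

\begin{proof}
By \ref{compute}, $\{\Cut_2,\Loc_2\}\vdash\Eq$, while neither pattern alone has
this property. Apply \ref{main1}, \ref{pres}, \ref{getproper} and \ref{bad}.
\end{proof}

Part (2) contrasts with the optimality of the iterated Sacks model for tame
characteristics of the continuum (Zapletal \cite{Za}). Since there is no
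largest family $\gF$ with $\gF\nvdash\Eq$, one may ask for a maximal one.

\begin{theorem}\label{measurable}
There is a family $\gF$ maximal with respect to $\gF\nvdash\Eq$ if and only if
$\lambda$ is measurable.
\end{theorem}

\begin{proof}
Let $\gF$ be maximal. Put $S\in I$ if there is a schedule from $\gF$ of length
$<\lambda^+$, with a filtration, such that $(\delta,w_\delta)$ is hard (for
$\Eq$) for only nonstationarily many $\delta\in S$. Concatenating $\lambda$
many schedules shows that $I$ is closed under diagonal unions. So $I$ is a
normal ideal containing the nonstationary sets, and $\lambda\notin I$.

A round with the family $\Bd_\delta$ is of no use to Questioner, because
Responder may answer with the range of her question. A round with $\Eq_\delta$
lets her win at once. Hence
\[S\in I\quad\text{if and only if}\quad
\gF\cup\{\Eq^{\lambda\setminus S}\}\vdash\Eq.\]
If $S\notin I$, then $\Eq^{\lambda\setminus S}\in\gF$ by maximality, and so
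$\lambda\setminus S\in I$. Thus $I$ is prime and $\lambda$ is measurable.

Conversely, let $U$ be a normal measure on $\lambda$, and let $\gF$ consist of
the patterns $\cA$ with $\{\delta:[\lambda]^2\subseteq\cA_\delta\}\in U$. For
any schedule from $\gF$ of length $<\lambda^+$, normality gives $U$--many
$\delta$ such that $[\lambda]^2\subseteq\cA^\xi_\delta$ for all
$\xi\in w_\delta$. At these $\delta$, Responder keeps both members of
$\theta=2$ alive. So $\gF\nvdash\Eq$.

Now let $\cA\notin\gF$, so that
$S=\{\delta:[\lambda]^2\not\subseteq\cA_\delta\}\in U$. Then
$\Eq^{\lambda\setminus S}$ and $\Loc_2$ belong to $\gF$. Consider the schedule
$\langle\Eq^{\lambda\setminus S},\Loc_2,\cA\rangle$. Off $S$, Questioner wins
in the first round. On $S$, she leaves at most two survivors in the second
round, and in the third she maps them injectively into a pair outside
$\cA_\delta$. So $\gF\cup\{\cA\}\vdash\Eq$.
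\end{proof}

Finally we relate our numbers to those defined without prediction. For
$\alpha<\lambda$ let $0<X_\alpha\leq\lambda$ be an ordinal, and let
$I_\alpha\subseteq[X_\alpha]^{<\lambda}$ contain the singletons and be closed
under subsets and under unions of $2^{|\alpha|}+\aleph_0$ sets. Let
$\gb^*(\bar I)$ be the least size of a set $F\subseteq\prod_\alpha X_\alpha$
for which there is no $A\in\prod_\alpha I_\alpha$ such that every $x\in F$
satisfies $x(\alpha)\in A(\alpha)$ for all large $\alpha$. (The value is
$\infty$ if there is no such $F$.) Define $\gb^{\rm cl}(\bar I)$ likewise, with
``for club many $\alpha$''. Ideals of bounded sets and of sets of small
cardinality give the numbers $\gb^b_\lambda(\leq^*)$ and
$\gb^{b,h}_\lambda(\in^*)$ of \cite{vdV2} and their club versions from
\cite{Ro26}, for parameters of sufficiently large cofinality.

\begin{proposition}\label{classical}
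Each of $\min(\gb_\lambda,\gb^{\rm cl}(\bar I))$ and
$\min(\gb_\lambda,\gb^*(\bar I))$ equals $\non(\cA)$, in all mild extensions,
for a pattern $\cA$ computed from $\bar I$.
\end{proposition}

\begin{proof}
For the club version let
$\cA_\delta=\{B\in[\lambda]^{<\lambda}:B\cap X_\delta\in I_\delta\}$. A
predictor $(h,E)$ yields
$A(\delta)=X_\delta\cap\bigcup\{h(t):t\in{}^\delta\delta\}\in I_\delta$. So
$\non(\cA)\leq\gb^{\rm cl}(\bar I)$. Conversely, let $F\subseteq\bairel$ be
smaller than the minimum, and let $g$ eventually dominate its members strictly.
Replace values outside $X_\delta$ by $0$, and find $A$ for the resulting
family. Then $h(t)=A(\delta)\cup(g(\delta)\setminus X_\delta)$, where
$\delta=\lh(t)$, is correct for each $x\in F$ on a club. Since
$|F|<\gb_\lambda$, one club works eventually for all of them.

For the eventual version, let $\langle u^\delta_z:z<\lambda\rangle$ list
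$\bigcup_{\delta<\beta<\lambda}\prod_{\delta\leq\alpha<\beta}X_\alpha$. Put
$B\in\cA_\delta$ if $|B|<\lambda$ and, for each $\alpha$, the values at
$\alpha$ of the functions $u^\delta_z$, $z\in B$, form a set in $I_\alpha$.

Let $F\subseteq\bairel$ be smaller than the minimum, with $g$ as before. Choose
a club $E$ such that $\Dom(u^\delta_z)\subseteq\min(E\setminus(\delta+1))$
whenever $\delta\in E$ and $z<g(\delta)$. For $x\in F$ let
$x'\in\prod_\alpha X_\alpha$ extend $u^\delta_{x(\delta)}$ for all large
$\delta\in E$, and find $A$ for the family of all $x'$. For $t$ of length
$\delta$, let $h(t)$ consist of those $z<g(\delta)$ for which
$u^\delta_z(\alpha)\in A(\alpha)$ on the whole domain of $u^\delta_z$. Then
$(h,E)$ predicts all members of $F$.

For the converse we use an argument of Cummings and Shelah \cite{CS}. Let
$F\subseteq\prod_\alpha X_\alpha$ with $|F|<\non(\cA)$, and put $E_0=\lambda$.
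Given $E_n$ and $x\in F$, choose $x^n\in\bairel$ with
\[u^\delta_{x^n(\delta)}=x\rest[\delta,\min(E_n\setminus(\delta+1))).\]
Let $(h_n,E_{n+1})$ predict all the $x^n$, with $E_{n+1}\subseteq E_n$. Since
$|F|<\gb_\lambda$, we may assume that for each $x\in F$ we have
$x^n\rest\delta\in{}^\delta\delta$ for all large $\delta\in E_{n+1}$. Let
$A(\alpha)$ be the set of all values $u^\delta_z(\alpha)$ with
$\delta\leq\alpha$, $n<\omega$, $t\in{}^\delta\delta$ and $z\in h_n(t)$. Then
$A(\alpha)\in I_\alpha$. For large $\alpha$, the ordinals
$\max(E_n\cap(\alpha+1))$ stabilize at the last point $\delta\leq\alpha$ of
$\bigcap_nE_n$. Given $x\in F$, if $\alpha$ is large enough, then
$x^n\rest\delta\in{}^\delta\delta$ and $x^n(\delta)\in h_n(x^n\rest\delta)$ for
all $n$. For large $n$ we also have $\alpha\in\Dom(u^\delta_{x^n(\delta)})$.
Hence $x(\alpha)\in A(\alpha)$.
\end{proof}

Theorem \ref{main1}(2) and Corollary \ref{bad}(2) give information about the
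covering numbers, but not a complete description.

\begin{problem}
Which assignments of values to the numbers $\cov(\cA)$ are consistent? What is
the analogue of Theorem \ref{main2} if patterns may contain unbounded subsets
of $\lambda$?
\end{problem}

\end{document}
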